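\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{Classifying universal sequences of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eqdef}{\stackrel{\text{\tiny def}}{=}}

\begin{document}
\maketitle

\begin{abstract}
Any $d-1$ oriented lines in general position in $\R^d$ lie in $d-1$ parallel hyperplanes. The order of these hyperplanes is a permutation, called the \emph{type} of the lines. A permutation is \emph{universal} if there are arbitrarily long sequences of lines in which every $d-1$ terms have this type. B\'ar\'any, Kalai and P\'or asked which permutations are universal, and showed that their number lies between $2^{d-1}-2$ and $(d-1)!$.

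We answer their question in every dimension. A permutation is universal if and only if it can be dismantled by repeatedly removing a monotone prefix or suffix that lies entirely above or entirely below the other entries. There are exactly $(3+\sqrt2)^{d-3}+(3-\sqrt2)^{d-3}$ such permutations.

We also settle their problem on continuous families of lines in $\R^4$, and we show that for $k$-flats in $\R^{kr+1}$ with $k\ge r-1$ every permutation is universal.

{\bf Keywords:} Lines in space, permutation pattern, Ramsey theory, stretched diagonal.
\end{abstract}

\section{Introduction}

An \emph{oriented line} in $\R^d$ is given by a pair $(a,v)$, where $a$ is a point on the line and $v\ne0$ is its direction. Throughout, $m\eqdef d-1$. The \emph{heights} of $m$ oriented lines $(a_1,v_1),\ldots,(a_m,v_m)$ are the numbers
\begin{equation*}
h_s\eqdef\det(a_s,v_1,\ldots,v_m),\qquad 1\le s\le m.
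\end{equation*}
The lines are in \emph{general position} if their heights are distinct. In that case they lie in $m$ distinct parallel hyperplanes, and $h_s$ gives the location of the $s$-th hyperplane.

The \emph{pattern} of a list of distinct numbers is the permutation whose entries are in the same relative order. The \emph{type} of $m$ lines in general position is the pattern of $h_1,\ldots,h_m$. It does not depend on the pairs chosen to represent the lines. For example, two skew oriented lines in $\R^3$ have type $12$ or $21$ according to the sign of their crossing.

A longer sequence of lines \emph{has type $\sigma$} if all its $m$-term subsequences have type $\sigma$. We call $\sigma$ \emph{universal} if there are arbitrarily long sequences of type $\sigma$.

By Ramsey's theorem, every sufficiently long sequence of lines, any $m$ of which are in general position, contains a long subsequence whose type is universal. No universal permutation can be left out of this statement. Thus, sequences of universal type are for lines what cyclic polytopes are for points. Our goal is to list these types.

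\subsection{Peelable permutations}

B\'ar\'any, Kalai and P\'or~\cite{BKP} introduced these notions, and asked which permutations are universal and how many there are.\footnote{They record the inverse of our permutation. This makes no difference, since the family in Theorem~\ref{thm_main} is closed under inversion.} They proved universality for the $2^{d-1}-2$ \emph{two-sided stacked} permutations. These are the permutations in which every entry is the largest or the smallest so far, together with their mirror images. This settles the problem for $d\le4$. For $d\ge5$ they had only the trivial upper bound $(d-1)!$. In $\R^5$ ten permutations remained undecided, and they expected none of them to be universal.

Given permutations $\alpha$ and $\beta$, the \emph{direct sum} $\alpha\oplus\beta$ consists of a block with pattern $\alpha$, followed by a block of larger entries with pattern $\beta$. In the \emph{skew sum} $\alpha\ominus\beta$ the second block has the smaller entries. A permutation is \emph{monotone} if it is increasing or decreasing.

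\begin{definition}
A permutation is \emph{peelable} if it has length $1$, or if it equals $\alpha\oplus\beta$ or $\alpha\ominus\beta$, where one of $\alpha,\beta$ is monotone and the other is peelable.
\end{definition}

For example, $\underline{78}\,\underline{21}\,3\,\underline{654}$ is peelable: remove $78$, then $21$, then $654$. The permutation $2413$ is not, since it is not a sum of either kind. Neither is $231564$, whose only decomposition is $231\oplus231$.

\begin{theorem}\label{thm_main}
For every $d\ge3$, a permutation of length $d-1$ is universal if and only if it is peelable.
\end{theorem}

\begin{theorem}\label{thm_count}
For every $d\ge3$, the number of universal permutations for oriented lines in $\R^d$ is
\begin{equation*}
(3+\sqrt2)^{d-3}+(3-\sqrt2)^{d-3}.
\end{equation*}
\end{theorem}

The first few values compare with the earlier bounds as follows:
\begin{center}
\begin{tabular}{l|rrrrrr}
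$d$&3&4&5&6&7&8\\\hline
lower bound of \cite{BKP}&2&6&14&30&62&126\\
exact number&2&6&22&90&386&1686\\
$(d-1)!$&2&6&24&120&720&5040
\end{tabular}
\end{center}
In particular, eight of the ten undecided permutations in $\R^5$ are universal. The two exceptions are $2413$ and $3142$.

\paragraph{Unoriented lines.}
Reversing the orientation of one line negates all the heights. So the type of unoriented lines is a pair consisting of a permutation and its \emph{complement}, in which the order of the values is reversed. Given a long unoriented sequence of one type, we can orient it arbitrarily and apply Ramsey's theorem; conversely, we can forget orientations. Hence, the universal unoriented types are the complementary pairs of peelable permutations, and their number is half of that in Theorem~\ref{thm_count}.

\subsection{Proof strategy}

We adapt the method that Bukh, Loh and Nivasch~\cite{BLN} used for Tverberg partitions. It has two parts. To show that a behavior is forced, one uses Ramsey's theorem to make the sequence homogeneous for auxiliary predicates, and then compares tuples that differ by moving some indices. To show that a behavior is possible, one uses a \emph{stretched} sequence~\cite{BMN}, whose coordinates grow so fast that every determinant is governed by one term.

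For lines, stretching enters both parts. Homogeneity forces the directions to be stretched in suitable coordinates. We then expand the difference $h_t-h_s$ into $m-1$ terms, one for each gap between consecutive positions. The coefficients in this expansion depend only on the two lines being compared, and not on their positions in the tuple. So we can move the other lines past these two and keep track of the leading term. The leading gap of $h_m-h_1$ turns out to split the permutation into two blocks, and a second comparison shows that one of the blocks is monotone.

\subsection{Continuous families}

A \emph{continuous family of type $\sigma$} is a pair of continuous maps $x\mapsto a_x$, $x\mapsto v_x$ from an open interval to $\R^d$, such that the lines $(a_x,v_x)$ have type $\sigma$ at every increasing $m$-tuple of parameters. B\'ar\'any, Kalai and P\'or~\cite{BKP} constructed such families in every dimension. They proved that $\sigma$ must be monotone when $d\ne4$, and left the case $d=4$ open.

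\paragraph{Our result.}
We show that dimension $4$ is no exception. The other dimensions follow from it by projection.

\begin{theorem}\label{thm_cont}
For every $d\ge3$, the type of a continuous family of lines in $\R^d$ is monotone.
\end{theorem}

\subsection{Flats of higher dimension}

The same paper defines types for oriented $k$-flats in $\R^{kr+1}$. Such a flat is given by a point $a$ and an ordered basis $B$ of its direction space. The heights of $r$ flats are $h_s\eqdef\det(a_s,B_1,\ldots,B_r)$, and types and universality are defined as before. At least $2^r-2$ permutations were known to be universal~\cite{BKP}. We show that for large $k$ there is no restriction at all.

\begin{theorem}\label{thm_flats}
If $k\ge r-1\ge1$, then all $r!$ permutations are universal for oriented $k$-flats in $\R^{kr+1}$.
\end{theorem}

We do not determine the universal permutations for $2\le k\le r-2$.

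\subsection{Related work}

Bukh and Matou\v sek~\cite{BM} described the canonical homogeneous sequences of real numbers. P\'or~\cite{por} proved that every long generic sequence of vectors has a subsequence that becomes stretched after a change of coordinates, and deduced the conjecture on unavoidable Tverberg partitions made in~\cite{BLN}. Lemma~\ref{lem_stretch} below is a form of his theorem; we include a short proof. The lower bound in~\cite{BKP} also comes from stretched sequences. Permutation classes built by attaching blocks at the corners were studied by Albert, Atkinson and Vatter~\cite{AAV}.

\subsection{Organization of the paper}

Section~\ref{sec_count} counts the peelable permutations, which reduces Theorem~\ref{thm_count} to Theorem~\ref{thm_main}. Section~\ref{sec_upper} shows that universal permutations are peelable. Section~\ref{sec_constr} proves the converse, as well as Theorem~\ref{thm_flats}. Section~\ref{sec_cont} treats continuous families. The calculation behind the expansion of $h_t-h_s$ is in Appendix~\ref{app_expansion}.

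\section{Counting peelable permutations}\label{sec_count}

Every permutation is, in a unique way, a direct sum of \emph{components} that are not themselves direct sums. No permutation is both a direct sum and a skew sum, as one sees by comparing its first and last entries.

\begin{lemma}\label{lem_components}
A permutation with at least two components is peelable if and only if all its components are peelable and at most one of them is not decreasing.
\end{lemma}

\begin{proof}
We use induction on the length. If the permutation is peelable, then it is a direct sum of a monotone block and a peelable block. The components of the monotone block are decreasing. The other block is a single component, or else the induction hypothesis applies to it.

Conversely, if at most one component is not decreasing, then the first or the last component is decreasing. Removing it leaves a peelable permutation.
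\end{proof}

\begin{lemma}\label{lem_count}
There are $(3+\sqrt2)^{m-2}+(3-\sqrt2)^{m-2}$ peelable permutations of each length $m\ge2$.
\end{lemma}

\begin{proof}
Let $P(x)$ be the generating function of the peelable direct sums. By complementation, it also counts the peelable skew sums. The peelable components that are not decreasing are skew sums, so they are counted by $P-x^2/(1-x)$. The possibly empty direct sums of decreasing permutations are counted by $Y\eqdef(1-x)/(1-2x)$. By Lemma~\ref{lem_components},
\begin{equation*}
P=\Bigl(Y-\frac1{1-x}\Bigr)+(Y^2-1)\Bigl(P-\frac{x^2}{1-x}\Bigr).
\end{equation*}
Solving for $P$ gives
\begin{equation*}
2P=\frac{2x^2(1-3x)}{1-6x+7x^2}=\frac{x^2}{1-(3+\sqrt2)x}+\frac{x^2}{1-(3-\sqrt2)x}.\qedhere
\end{equation*}
\end{proof}

\begin{corollary}
A permutation is peelable if and only if none of its subsequences has one of the following ten patterns: $2413$, $3142$, the four direct sums $\alpha\oplus\beta$ with $\alpha,\beta\in\{231,312\}$, and the four skew sums $\alpha\ominus\beta$ with $\alpha,\beta\in\{132,213\}$.
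\end{corollary}

\begin{proof}
By induction, every subsequence of a peelable permutation has a peelable pattern. None of the ten patterns is peelable.

For the converse, recall that a permutation of length at least $2$ that avoids $2413$ and $3142$ is a direct sum or a skew sum~\cite{BBL}. By complementation, assume we have a direct sum. Its components are peelable by induction. A component that is not decreasing is a skew sum with an ascent in one of its two blocks, so it contains $231$ or $312$. Hence there is at most one such component, and Lemma~\ref{lem_components} applies.
\end{proof}

\section{Proof that universal permutations are peelable}\label{sec_upper}

The definitions make sense also for $d=2$, where the only permutation is universal. The main step of this section is the following lemma.

\begin{lemma}[Splitting lemma]\label{lem_split}
Every universal permutation of length at least $2$ equals $\alpha\oplus\beta$ or $\alpha\ominus\beta$, where $\alpha$ or $\beta$ is monotone.
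\end{lemma}

\subsection{Symmetries and projection}

Call a sequence of lines \emph{positive} if $\det(v_{i_0},\ldots,v_{i_m})>0$ whenever $i_0<\cdots<i_m$.

\begin{observation}\label{obs_sym}
If $\sigma$ is universal, then so are its complement and its mirror image. Furthermore, there are arbitrarily long positive sequences of type $\sigma$.
\end{observation}

\begin{proof}
Negating all the points $a_i$ negates all the heights. Reversing the sequence reverses each list of heights and multiplies it by a fixed sign.

For the last claim, take a long sequence of type $\sigma$ and perturb it so that every $d$ directions are linearly independent. By Ramsey's theorem, pass to a long subsequence in which their determinants have a common sign. If this sign is negative, apply a reflection of $\R^d$ and then negate the points $a_i$.
\end{proof}

The next lemma plays the role of central projection in~\cite{BLN}.

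\begin{lemma}[Projection lemma]\label{lem_proj}
If $\sigma$ is universal and $s\le t$, then the pattern of $\sigma(s),\ldots,\sigma(t)$ is universal.
\end{lemma}

\begin{proof}
Take a long sequence of type $\sigma$, and set aside its first $s-1$ and its last $m-t$ lines. Their directions are linearly independent; let $U$ be their span. Fixing these directions in their places in the determinant leaves a nonzero alternating form of top degree on $\R^d/U$. Choose coordinates on $\R^d/U$ in which this form is the determinant. Then the projections of any $t-s+1$ of the remaining lines have heights $h_s,\ldots,h_t$, where these are computed in the $m$-tuple completed by the lines set aside.
\end{proof}

By induction on $m$, Lemmas~\ref{lem_split} and~\ref{lem_proj} imply that every universal permutation is peelable. It remains to prove the splitting lemma. For the rest of this section, fix a universal permutation $\sigma$ of length $m\ge2$.

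\subsection{Some notation}

It is convenient to apply Ramsey's theorem to all polynomial inequalities at once, at the price of enlarging the field. This is the standard construction of indiscernible sequences, due to Ehrenfeucht and Mostowski~\cite{EM}.

\begin{lemma}\label{lem_limit}
There are an ordered field $\F\supseteq\R$ and vectors $a_i,v_i\in\F^d$, indexed by $i\in\Q$, such that:
\begin{itemize}
\item[\rm(a)] The sequence of lines $(a_i,v_i)$ is positive and has type $\sigma$.
\item[\rm(b)] For every real polynomial $g$, the sign of $g(a_{i_1},v_{i_1},\ldots,a_{i_k},v_{i_k})$ is the same for all $i_1<\cdots<i_k$.
\end{itemize}
\end{lemma}

\begin{proof}
These requirements form a set of first-order sentences, with constants for the real numbers and for the coordinates of the vectors. A finite subset mentions finitely many indices and finitely many polynomials. It can be satisfied in $\R$, by applying Ramsey's theorem to a sufficiently long positive sequence of type $\sigma$. The compactness theorem finishes the proof.
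\end{proof}

For $x,y\in\F$ we write $x\prec y$ if $C|x|<|y|$ for every positive integer $C$. We write $x\preceq y$ if $|x|\le C|y|$ for some such $C$, and $x\sim y$ if $x-y\prec y$. Note that $x\sim y$ implies that $x$ and $y$ are nonzero and have the same sign.

Suppose that an inequality, or one of these three relations, holds between two rational functions of some lines of the sequence. By (b), it continues to hold when the indices are replaced by other indices in the same order. We refer to this as \emph{homogeneity}.

A \emph{tuple} is a list of indices $i_1<\cdots<i_m$. We denote the heights of its lines by $h_1,\ldots,h_m$, and we call $s$ the \emph{position} of $i_s$.

\subsection{The stretching lemma}

Write $v_i=(x_1(i),\ldots,x_d(i))$. We call the directions \emph{stretched} if all $x_k(i)$ are positive and the ratios $\rho_k(i)\eqdef x_{k+1}(i)/x_k(i)$ satisfy
\begin{equation*}
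\rho_k(i)\prec\rho_k(j)\qquad\text{for all $i<j$ and $1\le k\le m$.}
\end{equation*}

\begin{observation}\label{obs_diag}
If the directions are stretched, then every minor of the matrix $(x_k(i))$, with rows and columns in increasing order, is $\sim$ the product of its diagonal entries.
\end{observation}

\begin{proof}
For $k<k'$ and $i<j$ we have $x_k(j)x_{k'}(i)\prec x_k(i)x_{k'}(j)$. So undoing an inversion multiplies a term of the determinant by an infinite factor.
\end{proof}

\begin{lemma}[Stretching lemma]\label{lem_stretch}
After restricting the indices to $\Q\cap(0,1)$ and applying a linear map of positive determinant, we may assume that the directions are stretched. This preserves the type and homogeneity.
\end{lemma}

\begin{proof}
Fix indices $p_1<\cdots<p_m<0$ and $1<q_1<\cdots<q_m$. We take as new coordinates of a vector $w$ the numbers
\begin{equation*}
\det(v_{p_1},\ldots,v_{p_{k-1}},w,v_{q_k},\ldots,v_{q_m}),\qquad 1\le k\le d.
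\end{equation*}
Fix $k\le m$, and for $p_k\le\alpha<\beta\le q_k$ put
\begin{equation*}
[\alpha\beta]\eqdef\det(v_{p_1},\ldots,v_{p_{k-1}},v_\alpha,v_\beta,v_{q_{k+1}},\ldots,v_{q_m})>0.
\end{equation*}
In the new coordinates, $x_k(i)=[iq_k]$ and $x_{k+1}(i)=[p_ki]$ for $0<i<1$. For $\alpha<\beta<\gamma<\delta$, the three-term Pl\"ucker relation gives
\begin{equation*}
X(\alpha,\beta,\gamma,\delta)\eqdef\frac{[\alpha\gamma][\beta\delta]}{[\alpha\beta][\gamma\delta]}=1+Y(\alpha,\beta,\gamma,\delta),\quad\text{where}\quad Y\eqdef\frac{[\alpha\delta][\beta\gamma]}{[\alpha\beta][\gamma\delta]}>0.
\end{equation*}

We now compare two overlapping quadruples, as in the six-point lemma of~\cite{BLN}. For $\alpha<\beta<\gamma<\delta<\eta$, cancellation gives
\begin{equation*}
Y(\alpha,\beta,\gamma,\delta)\,Y(\beta,\gamma,\delta,\eta)=X(\alpha,\beta,\delta,\eta)>1.
\end{equation*}
So $Y>1$ on one of the two quadruples, and by homogeneity on all quadruples. Hence $\rho_k(j)/\rho_k(i)=X(p_k,i,j,q_k)>2$ whenever $0<i<j<1$. There are infinitely many indices between $i$ and $j$, so in fact $\rho_k(i)\prec\rho_k(j)$.

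By Observation~\ref{obs_diag}, the determinant of any $d$ directions, taken in order, is positive in the new coordinates. It was positive in the old ones too. So the change of coordinates has positive determinant, and it preserves the type. It involves only fixed lines with indices outside $(0,1)$, so it preserves homogeneity.
\end{proof}

From now on we work with this stretched sequence. Its index set is still dense and has no endpoints.

\subsection{The leading gap}

Given a tuple, let $F_k$ be the determinant of the matrix $(v_{i_1},\ldots,v_{i_m})$ with row $k$ deleted. By Observation~\ref{obs_diag},
\begin{equation}\label{eq_F}
F_k>0\qquad\text{and}\qquad F_k/F_{k+1}\sim\rho_k(i_k).
\end{equation}
For $1\le n\le m-1$, \emph{gap $n$} is the gap between positions $n$ and $n+1$. Given positions $s<t$, we assign to gap $n$ the positive \emph{weight}
\begin{equation}\label{eq_W}
W_n\eqdef\begin{cases}
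F_n/\rho_n(i_s)&\text{if $n<s$,}\\
F_{n+1}&\text{if $s\le n<t$,}\\
F_{n+2}\,\rho_{n+1}(i_t)&\text{if $n\ge t$.}
\end{cases}
\end{equation}
By (\ref{eq_F}), the first formula is valid up to $\sim$ also for $n=s$, and the third also for $n=t-1$.

\begin{lemma}[Expansion lemma]\label{lem_expansion}
There are rational functions $c_n(i,j)$ of the two lines with indices $i<j$, one for each gap $n$, with the following property. For every tuple and all positions $s<t$,
\begin{equation*}
h_t-h_s=\sum_{n=1}^{m-1}(1+\varepsilon_n)\,c_n(i_s,i_t)\,W_n
\end{equation*}
for some $\varepsilon_n\prec1$.
\end{lemma}

The essential point is that the functions $c_n$ do not depend on $s$ and $t$. The proof consists of two summations by parts, and is given in Appendix~\ref{app_expansion}.

We call $c_n(i_s,i_t)W_n$ the \emph{$n$-th term}. To compare the terms, put $i\eqdef i_s$ and $j\eqdef i_t$, and let $l_1<\cdots<l_{m-2}$ be the other indices of the tuple. Equations (\ref{eq_F}) and (\ref{eq_W}) give $W_k/W_{k+1}\sim\theta_k(l_k)$, where
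\begin{equation*}
\theta_k(l)\eqdef\begin{cases}
\rho_{k+1}(i)\,\rho_k(l)/\rho_k(i)&\text{if $l<i$,}\\
\rho_{k+1}(l)&\text{if $i<l<j$,}\\
\rho_{k+1}(j)\,\rho_{k+2}(l)/\rho_{k+2}(j)&\text{if $l>j$.}
\end{cases}
\end{equation*}
Indeed, the three cases correspond to $k<s$, to $s\le k<t-1$, and to $k\ge t-1$, where $l_k$ equals $i_k$, $i_{k+1}$, and $i_{k+2}$, respectively. Observe that $\theta_k(l)\prec\theta_k(l')$ whenever $l<l'$, even if $i$ or $j$ lies between $l$ and $l'$. For $n<n'$ we obtain
\begin{equation}\label{eq_ratio}
W_n/W_{n'}\sim\theta_n(l_n)\,\theta_{n+1}(l_{n+1})\cdots\theta_{n'-1}(l_{n'-1}).
\end{equation}

\begin{lemma}\label{lem_leading}
For all positions $s<t$ there is a gap $N(s,t)$, the same for all tuples, such that $h_t-h_s$ is $\sim$ the $N(s,t)$-th term, and every other term is $\prec h_t-h_s$. The sign of $h_t-h_s$ depends only on $N(s,t)$.
\end{lemma}

\begin{proof}
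Suppose that the terms $n<n'$ are nonzero and that neither is $\prec$ the other. By homogeneity, this remains so when we move $l_n$ to the right without passing another index. But by (\ref{eq_ratio}) such a move multiplies their ratio by an infinite factor, a contradiction.

Since $h_t\ne h_s$, some term is nonzero. Hence one term dominates all the others, and by homogeneity its number $N$ is the same for all tuples. The weights are positive, so $h_t-h_s$ has the sign of $c_N(i,j)$. By homogeneity, this sign does not depend on $i<j$.
\end{proof}

We call $N(s,t)$ the \emph{leading gap} of the pair $(s,t)$.

\subsection{Moving the other lines}

\begin{lemma}[Movement lemma]\label{lem_move}
\leavevmode
\begin{itemize}
\item[\rm(a)] If $N(1,m)=n$, then $N(s,t)=n$ whenever $s\le n<t$.
\item[\rm(b)] If $N(1,2)=n$, then $N(s,t)=n$ whenever $s<t\le n+1$.
\item[\rm(c)] If $N(m-1,m)=n$, then $N(s,t)=n$ whenever $n\le s<t$.
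\end{itemize}
\end{lemma}

\begin{proof}
Keep $i$ and $j$ fixed, and suppose that the $n$-th term leads. By (\ref{eq_ratio}), it still leads if we move any of $l_1,\ldots,l_{n-1}$ to the left and any of $l_n,\ldots,l_{m-2}$ to the right, keeping them in order. These moves may pass $i$ and $j$, since the coefficients $c_k(i,j)$ are the same for all positions.

In (a), all the $l_k$ start between $i$ and $j$. Move $l_1,\ldots,l_{s-1}$ to the left of $i$, and $l_{t-1},\ldots,l_{m-2}$ to the right of $j$.

In (b), they all start to the right of $j$. Move $l_1,\ldots,l_{t-2}$ to the left of $j$, and the first $s-1$ of these to the left of $i$.

In (c), they all start to the left of $i$. Move $l_s,\ldots,l_{m-2}$ to the right of $i$, and the last $m-t$ of these to the right of $j$.

In each case only permitted moves are made, and $i,j$ end up in positions $s,t$.
\end{proof}

\subsection{Proof of the splitting lemma}

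Let $n\eqdef N(1,m)$. By part (a) of the movement lemma,
\begin{equation}\label{eq_cross}
h_t-h_s\sim c_n(i_s,i_t)\,F_{n+1}\qquad\text{whenever $s\le n<t$.}
\end{equation}
All these differences have the same sign. So $\sigma$ equals $\alpha\oplus\beta$ or $\alpha\ominus\beta$, where $\alpha$ has length $n$.

Assume, aiming for a contradiction, that neither $\alpha$ nor $\beta$ is monotone. In particular, $3\le n\le m-3$. If $N(1,2)\ge n-1$, then by part (b) of the movement lemma all pairs of positions in the first block have the same leading gap, and $\alpha$ is monotone by Lemma~\ref{lem_leading}. Part (c) gives the corresponding statement for $\beta$. Therefore,
\begin{equation}\label{eq_far}
N(1,2)\le n-2\qquad\text{and}\qquad N(m-1,m)\ge n+2.
\end{equation}

\paragraph{The coefficient $c_n$ is almost constant.}
Suppose that $c_n(i,j)\not\sim c_n(i',j)$ for some $i<i'<j$. By homogeneity, there is a real $\delta>0$ such that the ratio $c_n(i,j)/c_n(i',j)$ is greater than $1+\delta$ for all $i<i'<j$, or less than $1-\delta$ for all $i<i'<j$. By (\ref{eq_cross}), the numbers $h_m-h_1,\ldots,h_m-h_n$ then form a monotone sequence, so $\alpha$ is monotone.

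Hence $c_n(i,j)\sim c_n(i',j)$ for all $i<i'<j$. In the same way, since $\beta$ is not monotone, $c_n(i,j)\sim c_n(i,j')$ for all $i<j<j'$. So there is a nonzero $c\in\F$ such that $c_n(i,j)\sim c$ for all $i<j$. Subtracting two instances of (\ref{eq_cross}), we find that in every tuple
\begin{equation}\label{eq_small}
h_2-h_1\prec cF_{n+1}\qquad\text{and}\qquad h_m-h_{m-1}\prec cF_{n+1}.
\end{equation}

\paragraph{The first pair.}
Let $N\eqdef N(1,2)$. We have $h_2-h_1\sim c_N(i_1,i_2)\rho_{N+1}(i_2)F_{N+2}$, and $N+2\le n$ by (\ref{eq_far}). So by (\ref{eq_F}),
\begin{equation*}
\frac{h_2-h_1}{F_n}\sim G\eqdef c_N(i_1,i_2)\,\rho_{N+1}(i_2)\prod_{k=N+2}^{n-1}\rho_k(i_k).
\end{equation*}
By (\ref{eq_small}), $G\prec c/\rho_n(i_n)$ in every tuple. But $G$ involves only $i_1,\ldots,i_{n-1}$. We may therefore apply this bound to another tuple, which has the same first $n-1$ indices and whose $n$-th index is $i_{m-1}$. For the original tuple this gives
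\begin{equation}\label{eq_first}
h_2-h_1\prec cF_n/\rho_n(i_{m-1}).
\end{equation}

\paragraph{The last pair.}
Let $N'\eqdef N(m-1,m)$. We have $h_m-h_{m-1}\sim c_{N'}(i_{m-1},i_m)F_{N'}/\rho_{N'}(i_{m-1})$, and $N'\ge n+2$. So
\begin{equation*}
\frac{h_m-h_{m-1}}{F_{n+2}}\sim G'\eqdef\frac{c_{N'}(i_{m-1},i_m)}{\rho_{N'}(i_{m-1})}\prod_{k=n+2}^{N'-1}\frac1{\rho_k(i_k)}.
\end{equation*}
By (\ref{eq_small}), $G'\prec c\rho_{n+1}(i_{n+1})$ in every tuple, and $G'$ involves only $i_{n+2},\ldots,i_m$. Apply this bound to a tuple that ends with the same indices $i_{n+2},\ldots,i_m$ and whose $(n+1)$-st index is $i_2$. We obtain
\begin{equation}\label{eq_last}
h_m-h_{m-1}\prec cF_{n+2}\,\rho_{n+1}(i_2).
\end{equation}

\paragraph{The contradiction.}
By (\ref{eq_W}), the right-hand side of (\ref{eq_first}) is $\sim$ the $n$-th term of $h_m-h_{m-1}$. Likewise, the right-hand side of (\ref{eq_last}) is $\sim$ the $n$-th term of $h_2-h_1$. By Lemma~\ref{lem_leading},
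\begin{equation*}
h_2-h_1\;\prec\;\frac{cF_n}{\rho_n(i_{m-1})}\;\preceq\;h_m-h_{m-1}\;\prec\;cF_{n+2}\,\rho_{n+1}(i_2)\;\preceq\;h_2-h_1.
\end{equation*}
This is impossible, and Lemma~\ref{lem_split} follows.\qed

\section{Stretched constructions}\label{sec_constr}

We now return to finite sequences over $\R$, indexed by $1,\ldots,L$.

\subsection{Lines}

To attach a monotone block, we choose a distant point on each line, and replace the line by one that passes through this point and rises steeply into new dimensions.

\begin{lemma}[Lifting lemma]\label{lem_lift}
If $\alpha$ is universal and $\mu$ is monotone, then $\alpha\oplus\mu$, $\alpha\ominus\mu$, $\mu\oplus\alpha$ and $\mu\ominus\alpha$ are universal.
\end{lemma}

\begin{proof}
By Observation~\ref{obs_sym}, it is enough to treat $\alpha\oplus\mu$ and $\alpha\ominus\mu$. Let $\alpha$ have length $n$, let $\mu$ have length $q$, and put $m\eqdef n+q$. Take a positive sequence $(a_i,v_i)$, $1\le i\le L$, of type $\alpha$ in $\R^{n+1}$. For real numbers $w_1,\ldots,w_L$ and $K$, define lines in $\R^{m+1}$ by
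\begin{equation*}
a'_i\eqdef(a_i+w_iv_i,\,0,\ldots,0),\qquad v'_i\eqdef(v_i,\,K^i,K^{2i},\ldots,K^{qi}).
\end{equation*}

Fix a tuple $i_1<\cdots<i_m$, and expand the height $h'_s=\det(a'_{i_s},v'_{i_1},\ldots,v'_{i_m})$ along its last $q$ rows. The largest possible exponent of $K$ is $E\eqdef\sum_{k=1}^qk\,i_{n+k}$. It arises only from the diagonal of the bottom right $q\times q$ block. Hence, as $K\to\infty$,
\begin{equation*}
K^{-E}h'_s\longrightarrow\det(a_{i_s},v_{i_1},\ldots,v_{i_n})+w_{i_s}\det(v_{i_s},v_{i_1},\ldots,v_{i_n}).
\end{equation*}
For $s\le n$ the second determinant vanishes. So the first $n$ limits are the old heights, and they have pattern $\alpha$. For $s>n$ the second determinant is nonzero and has sign $(-1)^n$, because the old sequence is positive.

Take $w_i=\pm M^i$ or $w_i=\pm M^{L+1-i}$, with one sign for all $i$. If $M$ is large enough, then in every tuple the last $q$ limits have a common sign and exceed the first $n$ in absolute value. Their absolute values increase under the first choice and decrease under the second. So the four choices produce an increasing or a decreasing block, placed above or below the first block, as we wish. Finally, there are finitely many tuples, so for large $K$ the heights are ordered in the same way as their limits.
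\end{proof}

By induction, every peelable permutation is universal. Together with Section~\ref{sec_upper}, this proves Theorem~\ref{thm_main}. Theorem~\ref{thm_count} now follows from Lemma~\ref{lem_count}.

\subsection{Flats}

With $k\ge r-1$ basis vectors available, we can devote one of them to each gap, and prescribe the jump in height across that gap.

\begin{proof}[Proof of Theorem~\ref{thm_flats}]
Let $\sigma$ be a permutation of length $r$. Take $k$ copies $E_1,\ldots,E_k$ of $\R^{r+1}$, with coordinates numbered $0,\ldots,r$. Identify the basis vectors number $\min(n,r)$ of the spaces $E_n$, $1\le n\le k$, into a single vector $e$. The resulting space has dimension $kr+1$.

Let $B_i$ consist of the $k$ vectors $(1,K^i,\ldots,K^{ri})\in E_n$, in order of $n$. Put
\begin{equation*}
z_i^n\eqdef K^{-ni}(1,K^i,\ldots,K^{ni},0,\ldots,0)\in E_n,\qquad a_i\eqdef\sum_{n=1}^{r-1}\bigl(\sigma(n+1)-\sigma(n)\bigr)z_i^n.
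\end{equation*}

Fix $i_1<\cdots<i_r$, and let $f(w)\eqdef\det(w,B_{i_1},\ldots,B_{i_r})$. Up to a sign that does not depend on the tuple, $f(e)$ is a product of $k$ generalized Vandermonde determinants. These are positive for large $K$, since their diagonals dominate. On each $E_n$, the coefficients of $f$ are proportional to those of the polynomial $\sum_lg_lX^l\eqdef\prod_s(X-K^{i_s})$. Therefore, for $n\le r-1$,
\begin{equation}\label{eq_step}
\frac{f(z^n_{i_s})}{f(e)}=\frac{\sum_{l\le n}g_lK^{li_s}}{g_nK^{ni_s}}=-\frac{\sum_{l>n}g_lK^{li_s}}{g_nK^{ni_s}}.
\end{equation}

As $K\to\infty$, the ratio of $g_lK^{li_s}$ to $g_{l-1}K^{(l-1)i_s}$ has absolute value $(1+o(1))K^{i_s-i_l}$. So (\ref{eq_step}) tends to $1$ if $n<s$, by the first expression, and to $0$ if $n\ge s$, by the second. Thus $h_s/f(e)\to\sigma(s)-\sigma(1)$. For large $K$ the sequence has type $\sigma$, possibly after negating all the points $a_i$.
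\end{proof}

\section{Continuous families are monotone}\label{sec_cont}

Here we prove Theorem~\ref{thm_cont}. There is nothing to prove for $d=3$.

\subsection{The case $d=4$}

Suppose that the type is not monotone. After reversing the parameter if necessary, we may assume that $h_1$ lies between $h_2$ and $h_3$. Then for all $x<y<z$,
\begin{equation}\label{eq_between}
|\det(a_x-a_y,v_x,v_y,v_z)|<|\det(a_z-a_y,v_x,v_y,v_z)|.
\end{equation}

\begin{lemma}\label{lem_planes}
There are an open subinterval $J$ and two-dimensional subspaces $\Pi_y\ni v_y$, $y\in J$, with the following property. For all distinct $x,y\in J$, the space $H_{xy}$ spanned by $a_y-a_x$, $v_x$ and $v_y$ is three-dimensional and contains both $\Pi_x$ and $\Pi_y$.
\end{lemma}

\begin{proof}
Fix $y$. In (\ref{eq_between}) we may replace $v_z$ by a unit vector that is orthogonal to $v_y$ and lies in the span of $v_y$ and $v_z$. Let $z$ decrease to $y$ along a sequence on which these unit vectors converge, say to $u_y$. The right-hand side tends to $0$ by continuity, so
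\begin{equation}\label{eq_limit}
\det(a_x-a_y,v_x,v_y,u_y)=0\qquad\text{for all $x<y$.}
\end{equation}
Let $\Pi_y$ be the span of $v_y$ and $u_y$.

For fixed $y$, the left-hand side of (\ref{eq_limit}) is a linear function of $\Lambda(x)\eqdef(a_x\wedge v_x,v_x)\in\R^{10}$. Choose an open subinterval $J$ for which the span of $\Lambda(J)$ has the smallest possible dimension. For each $y\in J$, the vectors $\Lambda(x)$ with $x\in J$ and $x<y$ already span this space. Hence (\ref{eq_limit}) holds for all $x,y\in J$, in either order. Finally, $\dim H_{xy}=3$ by general position.
\end{proof}

By the lemma, every two of the planes $\Pi_y$ share a nonzero vector. They are not all equal, since any three directions are linearly independent. Recall that pairwise intersecting lines in a projective space are coplanar or concurrent. So either all the $\Pi_y$ lie in one three-dimensional space $H$, or they all contain one vector $u\ne0$.

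In the first case, choose $x,y$ with $\Pi_x\ne\Pi_y$. Then $H_{xy}=H$, and $H$ contains $v_z$ for every $z\in J$. So $\det(a_y-a_x,v_x,v_y,v_z)=0$, contrary to general position.

In the second case, $u\in H_{xy}$ for all $x<y$ in $J$. Let $b(x,y)$ be the coefficient of $a_y-a_x$ when $u$ is written in the basis $a_y-a_x,v_x,v_y$. The function $b$ is continuous, and for every triple $x_1<x_2<x_3$ in $J$,
\begin{equation}\label{eq_b}
\det(u,v_{x_1},v_{x_2},v_{x_3})=b(x_s,x_t)\,(h_t-h_s)\qquad\text{for $1\le s<t\le3$.}
\end{equation}
Thus, if $b$ vanishes on one pair of a triple, it vanishes on all three. Then $u$ lies in the span of every two of three independent vectors, which forces $u=0$. So $b$ never vanishes, and by continuity it has constant sign. By (\ref{eq_b}), $h_2-h_1$ and $h_3-h_2$ have the same sign, and the type is monotone after all.

\subsection{The case $d\ge5$}

Let $1\le s\le m-2$. Choose an open subinterval, and fix $s-1$ parameters to its left and $m-s-2$ parameters to its right. Project along the corresponding directions as in Lemma~\ref{lem_proj}. The result is a continuous family in $\R^4$ whose type is the pattern of $\sigma(s),\sigma(s+1),\sigma(s+2)$. Hence every three consecutive entries of $\sigma$ are monotone, and so is $\sigma$.\qed

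\appendix

\section{Proof of the expansion lemma (Lemma~\ref{lem_expansion})}\label{app_expansion}

For $u,w\in\F^e$, where $u$ has positive coordinates, define $\partial_uw\in\F^{e-1}$ by
\begin{equation*}
(\partial_uw)_k\eqdef\frac{w_{k+1}}{u_{k+1}}-\frac{w_k}{u_k}.
\end{equation*}

\begin{lemma}\label{lem_parts}
Let $\varphi(w)=\sum_k\varphi_kw_k$ be a linear functional with $\varphi(u)=0$, and put $P_k\eqdef\varphi_ku_k$. Suppose that $P_1\prec\cdots\prec P_p$ and $P_e\prec\cdots\prec P_{p+1}$ for some $1\le p<e$, and that all $P_k$ are nonzero. Then $\varphi(w)=\varphi'(\partial_uw)$ for a linear functional $\varphi'$ whose coefficients satisfy
\begin{equation*}
\varphi'_k\sim-P_k\quad\text{for $k\le p$,}\qquad\qquad\varphi'_k\sim P_{k+1}\quad\text{for $k\ge p$.}
\end{equation*}
\end{lemma}

\begin{proof}
Substitute $w_l/u_l=w_1/u_1+\sum_{k<l}(\partial_uw)_k$ into $\varphi(w)=\sum_lP_l\,w_l/u_l$. Since $\sum_lP_l=0$, we get $\varphi'_k=\sum_{l>k}P_l=-\sum_{l\le k}P_l$. For $k\ge p$ the first sum is dominated by $P_{k+1}$. For $k\le p$ the second sum is dominated by $P_k$.
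\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_expansion}]
Put $i\eqdef i_s$ and $j\eqdef i_t$, and let
\begin{equation*}
f(w)\eqdef\det(w,v_{i_1},\ldots,v_{i_m})=\sum_{k=1}^d(-1)^{k-1}F_kw_k.
\end{equation*}
Then $h_t-h_s=f(a_j-a_i)$ and $f(v_i)=f(v_j)=0$.

\paragraph{Eliminating $v_i$.}
The products $P_k=(-1)^{k-1}F_kx_k(i)$ satisfy $|P_{k+1}/P_k|\sim\rho_k(i)/\rho_k(i_k)$, by (\ref{eq_F}). This ratio is infinite for $k<s$ and infinitesimal for $k>s$. So Lemma~\ref{lem_parts} applies to $f$ and $v_i$ with $p=s$. It gives $f=f'\circ\partial_{v_i}$, where
\begin{equation*}
f'_k\sim\begin{cases}
(-1)^kF_k\,x_k(i)&\text{for $k\le s$,}\\
(-1)^kF_{k+1}\,x_{k+1}(i)&\text{for $k\ge s$.}
\end{cases}
\end{equation*}

\paragraph{Eliminating $v_j$.}
Let $u\eqdef\partial_{v_i}v_j$, so that $f'(u)=0$. Since $\rho_k(i)\prec\rho_k(j)$, we have $u_k\sim x_{k+1}(j)/x_{k+1}(i)$. In particular, $u$ has positive coordinates. The products $Q_k\eqdef f'_ku_k$ satisfy
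\begin{equation*}
Q_k\sim\begin{cases}
(-1)^kx_{k+1}(j)\,F_k/\rho_k(i)&\text{for $k\le s$,}\\
(-1)^kx_{k+1}(j)\,F_{k+1}&\text{for $k\ge s$.}
\end{cases}
\end{equation*}
Hence,
\begin{equation*}
\Bigl|\frac{Q_{k+1}}{Q_k}\Bigr|\sim\frac{\rho_k(i)}{\rho_k(i_k)}\cdot\frac{\rho_{k+1}(j)}{\rho_{k+1}(i)}\quad\text{for $k<s$,}\qquad
\Bigl|\frac{Q_{k+1}}{Q_k}\Bigr|\sim\frac{\rho_{k+1}(j)}{\rho_{k+1}(i_{k+1})}\quad\text{for $k\ge s$.}
\end{equation*}
This ratio is infinite for $k<t-1$ and infinitesimal for $k>t-1$. So Lemma~\ref{lem_parts} applies to $f'$ and $u$ with $p=t-1$. It gives $f'=f''\circ\partial_u$, where $f''_n\sim-Q_n$ for $n<t$ and $f''_n\sim Q_{n+1}$ for $n\ge t$. Since $x_{n+2}(j)=x_{n+1}(j)\rho_{n+1}(j)$, in each of the three cases of (\ref{eq_W}) this reads
\begin{equation*}
f''_n\sim(-1)^{n+1}x_{n+1}(j)\,W_n.
\end{equation*}
The lemma therefore holds with
\begin{equation*}
c_n(i,j)\eqdef(-1)^{n+1}x_{n+1}(j)\,\bigl(\partial_u\partial_{v_i}(a_j-a_i)\bigr)_n,
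\end{equation*}
which is a rational function of $a_i,v_i,a_j,v_j$ alone.
\end{proof}

\end{document}
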